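\documentclass[12pt, reqno]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\Omin}{{\mathcal O}_{\mathrm{min}}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ze}{\zeta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ad}{\mathop{\mathrm{ad}}\nolimits}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A Casimir identity for the star product]
{A Casimir Identity for the Equivariant Star Product on the Minimal Nilpotent Orbit}
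\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\star$ be the equivariant graded star product on the minimal nilpotent
orbit of a complex simple Lie algebra $\g\neq\fsl(2,\C)$, and let $\La^x(f)$ be
the coefficient of $t^2$ in $\mu_x\star f$. For $\g$ special linear or
orthogonal, Astashkevich and Brylinski proved that
$\La^x=-\frac{1}{4E'(E'+1)}D^x$, where $D^x$ is their differential operator of
order $4$ and $E'$ is a shifted Euler vector field. We obtain this theorem from
one linear equation, found by evaluating a double sum in both orders. The proof
uses no recursion, no coordinates and no model of the orbit.

A variant of the same identity shows that $E'(E'+1)\La^x$ is a differential
operator of order $4$ for every such $\g$ and every $x\neq0$. This replaces the
original construction of $D^x$, and it proves the conjecture of Astashkevich and
Brylinski for the five exceptional Lie algebras.
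\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In quantizing a coadjoint orbit one would like a star product that is both
equivariant and local, and the two demands can conflict. The minimal nilpotent
orbit $\Omin$ of a complex simple Lie algebra $\g\neq\fsl(2,\C)$ is an example
where the conflict can be measured exactly. Its algebra $\RR$ of polynomial
functions has just one equivariant graded star product
(\cite{ABC}, \cite[Prop.~3.1]{AB}), and multiplication by a momentum function
takes the form
\[
\mu_x\star f=\mu_xf+\tfrac12\{\mu_x,f\}t+\La^x(f)t^2 .
\]
The main theorem of Astashkevich and Brylinski \cite[Thm.~6.3]{AB} says that,
for $\g$ classical and not symplectic,
\begin{equation}\label{eq:intro}
\La^x=-\frac{1}{4E'(E'+1)}\,D^x .
\end{equation}
Here $E'$ is a shift of the Euler vector field and the $D^x$ are the ``exotic''
differential operators of order $4$ which they had built in \cite{AB:exotic}.
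Their proof reopens that construction in order to evaluate $D^x$ on a
two-parameter family of monomials. It then derives and solves two recursions,
with a separate treatment of low degrees.

In this paper we give a short proof of (\ref{eq:intro}). Write $\circ$ for the
star product at $t=1$ and let $x_i$ run over an orthonormal basis of $\g$. The
operator $\Ga(f)=\sum_i x_i\circ f\circ x_i$ is essentially the Casimir operator
of $\RR$, so we know its eigenvalues. The double sum
\[
\textstyle\sum_{i,j}x_i\circ x_j\circ x_i\circ f\circ x_j
\]
contains one copy of $\Ga$ indexed by $i$ and another indexed by $j$. Comparing
the two evaluations gives $\La^x$ in each degree separately. This is the whole
proof (\S\ref{sec:4}). The Lie algebra enters only through the two numbers
$\dim\g$ and $\dim\Omin$, and $D^x$ enters only through its equivariance, its
degree and its normalization.

In \S\ref{sec:5}, which is not needed for the proof of (\ref{eq:intro}), we omit
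the summation over $i$. The resulting identity shows directly that
$-4E'(E'+1)\La^x$ is a differential operator of order $4$
(Theorem~\ref{thm:diff}). So even the existence of $D^x$ need not be taken from
\cite{AB:exotic}. The argument covers the exceptional Lie algebras, where the
statement was conjectured in \cite[Rem.~8.5]{AB}; we know of no earlier proof in
those cases.

There are other routes to parts of (\ref{eq:intro}). For $\fsl(n+1,\C)$,
Levasseur and Stafford \cite{LSt} gave a second construction of $D^x$, and
Brylinski \cite[\S6]{Br} recovered the shape of (\ref{eq:intro}) from the
explicit quantization maps of Lecomte and Ovsienko. Joung and Mkrtchyan \cite{JM}
computed the trace form of $(\RR,\circ)$ for classical $\g$, which amounts to
computing the scalars $\ze_p$ below. They treat each series separately, by means
of oscillators and projectors attached to dual pairs. For $\fso(n,\C)$ the trace
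is also studied directly in the enveloping algebra in \cite{Ia}. Fr{\o}nsdal
\cite{Fr} constructs invariant star products on $\Omin$ in all types.

Some of our devices are borrowed. Separating neighboring summands by their
Casimir eigenvalues is the basis of the spectrum generating method \cite{BOO} and
of the theory of Weitzenb\"ock formulas \cite{SW}. The observation that
associativity in degree $3$ fixes the value of the Casimir element goes back to
Braverman and Joseph \cite{BJ}; see also \cite{Fr}. The reduction to one scalar
in each degree (\S\ref{sec:2}) is the same as in \cite{AB}, and we include its
proof.

\section{The star product and the operators $\La^x$}
\label{sec:2}

Let $\g\neq\fsl(2,\C)$ be a complex simple Lie algebra of dimension $N$, with
simply connected group $G$. Let $X,h,Y$ be the $\fsl(2)$-triple of the highest
root $\theta$. We scale the invariant form so that $\form{X}{Y}=1$, or
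equivalently $\form{\theta}{\theta}=2$, and we fix an orthonormal basis
$x_1,\dots,x_N$ of $\g$. Then $\Omin=G\cdot X\subset\g\simeq\g^*$. Put
\[
k=\tfrac12\dim\Omin,\qquad m=k-1 .
\]
The graded Poisson algebra $\RR=\oplus_{p\ge0}\RR^p$ of polynomial functions on
$\Omin$ is generated by the functions $\mu_x=\form{x}{\cdot}$, and $\g$ acts on
it by the derivations $\eta^x=\{\mu_x,\cdot\}$.

We need two classical facts (see \cite{VP} and
\cite[\S\S2.2--2.3]{AB:exotic}). First, the eigenspace decomposition of $\ad h$
is $\g=\g_{-2}\oplus\cdots\oplus\g_2$, where $\g_2=\C X$, $\g_{-2}=\C Y$ and
$\dim\g_{\pm1}=2m>0$. Second, $\RR^p$ is irreducible, with highest weight
$p\theta$ and highest weight vector $\mu_X^p$. The first fact gives
$\form{\theta}{2\rho}=\sum_{\alpha>0}\alpha(h)=2k$, and so
\begin{equation}\label{eq:cas}
\textstyle\sum_i(\eta^{x_i})^2=\form{p\theta}{p\theta+2\rho}=2p(p+k)
\qquad\text{on }\RR^p .
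\end{equation}

\begin{lem}\label{lem:weights}
Let $L:\g\otimes\RR^p\to\RR^q$ be a $G$-linear map. If $q<p-1$ then $L=0$. If
$q=p-1$ then there is a scalar $\ell$ such that
$L(x\otimes\mu_X^p)=\ell\form{x}{X}\mu_X^{p-1}$ for all $x\in\g$, and $\ell$
determines $L$.
\end{lem}

\begin{proof}
The $G$-translates of $\mu_X^p$ span $\RR^p$, so $L$ is determined by its values
on $\g\otimes\mu_X^p$. For $x\in\g_j$ the vector $x\otimes\mu_X^p$ has $h$-weight
$2p+j$, whereas the $h$-weights of $\RR^q$ are at most $2q$. Hence, for
$q\le p-1$, its image vanishes unless $q=p-1$ and $j=-2$. In that case
$Y\otimes\mu_X^p$, which has weight $(p-1)\theta$, goes to a multiple of
$\mu_X^{p-1}$.
\end{proof}

From now on $\star$ is any \emph{$G$-equivariant graded star product} on $\RR$.
This means an associative $\C[t]$-bilinear product
$f\star g=\sum_jC_j(f,g)t^j$ on $\RR[t]$ such that $C_j$ maps
$\RR^p\otimes\RR^q$ to $\RR^{p+q-j}$ and
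\begin{gather*}
C_0(f,g)=fg,\qquad C_1(f,g)=\tfrac12\{f,g\},\qquad C_j(f,g)=(-1)^jC_j(g,f),\\
\mu_x\star f-f\star\mu_x=t\,\eta^x(f).
\end{gather*}
Setting $t=1$ gives an associative product $\circ$ on $\RR$. Its unit is $1$,
because multiplication by $1$ on either side is both idempotent and
unitriangular. Inside a $\circ$-product we abbreviate $\mu_x$ to $x$.

Each $\eta^x$ is a degree-preserving inner derivation of $\circ$, so the $C_j$
are $G$-linear. Put $\La^x=C_2(\mu_x,\cdot)$. Lemma~\ref{lem:weights} shows that
$C_j(\mu_x,\cdot)=0$ for $j\ge3$, and it provides scalars $\ze_p$, $p\ge1$, which
determine the $\La^x$. Thus
\begin{gather}
x\circ f=\mu_xf+\tfrac12\eta^x(f)+\La^x(f),\label{eq:three}\\
\La^x(\mu_X^p)=\ze_p\form{x}{X}\mu_X^{p-1}.\label{eq:zeta}
\end{gather}
In particular $\La^x(\mu_y)=\ze_1\form{x}{y}$ for all $x,y\in\g$.

\section{The formula for $\La^x$}
\label{sec:3}

Let $E$ be the Euler vector field, which acts on $\RR^p$ by $p$, and let
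$E'=E+\frac{m+1}{2}$. Both $E'$ and $E'+1$ are invertible on $\RR$. The theorem
of Astashkevich and Brylinski concerns two families, distinguished by a
parameter $\ep$:
\[
\begin{array}{lllll}
\text{(I)}&\g=\fsl(n+1,\C),\ n\ge2,&\ep=0,&k=n,&N=k(k+2);\\[3pt]
\text{(II)}&\g=\fso(n,\C),\ n\ge6,&\ep=1,&k=n-3,&N=\frac12(k+2)(k+3).
\end{array}
\]
In these cases let $x\mapsto D^x$ be the family of order $4$ differential
operators on $\Omin$ introduced in \cite{AB:exotic}. As recorded in
\cite[Thm.~6.1]{AB}, it is linear and $G$-equivariant in $x$, each $D^x$ lowers
degrees in $\RR$ by $1$, and the normalization is
\begin{equation}\label{eq:gamma}
D^Y(\mu_X^p)=\ga_p\,\mu_X^{p-1},\qquad
\ga_p=p\,(p+\tfrac{m-1}{2})(p+\ep)(p-\ep+\tfrac m2).
\end{equation}
By Lemma~\ref{lem:weights}, these properties characterize the $D^x$ as operators
on $\RR$.

\begin{thm}[{\cite[Thm.~6.3]{AB}}]\label{thm:main}
In cases \textup{(I)} and \textup{(II)}, for all $x\in\g$,
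\[
\La^x=-\frac{1}{4E'(E'+1)}\,D^x .
\]
\end{thm}

The proof is in \S\ref{sec:4}. The next result, proved in \S\ref{sec:5}, shows
that one can just as well use this formula to construct $D^x$, in any type.

\begin{thm}\label{thm:diff}
Let $\g\neq\fsl(2,\C)$ be any complex simple Lie algebra and let $x\neq0$. Then
$-4E'(E'+1)\La^x$ is an algebraic differential operator of order exactly $4$ on
$\Omin$ and on its closure.
\end{thm}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:4}

\begin{prop}\label{prop:zeta}
For every simple $\g\neq\fsl(2,\C)$ and every $p\ge1$,
\[
\ze_p=-\frac{p\,(p^2+\frac m2p+\kappa)}{2(2p+k)},
\qquad\text{where}\quad
\kappa=\frac{N(k^2-1)}{2(N-k-2)}-\frac{k(k+1)}{2}.
\]
\end{prop}

\begin{proof}
Put $\Ga(f)=\sum_ix_i\circ f\circ x_i$. The invariant
$\sum_i\mu_{x_i}^2\in\RR^2$ is zero, so by (\ref{eq:three}) the element
$\sum_ix_i\circ x_i$ is the constant $s=N\ze_1$. Expanding the double commutators
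gives $\sum_i(\eta^{x_i})^2=2s-2\Ga$. Hence, by (\ref{eq:cas}), $\Ga$ acts on
$\RR^p$ by the scalar
\[
g_p=s-p(p+k).
\]

Let $f=\mu_X^p$. We sum $x_i\circ x_j\circ x_i\circ f\circ x_j$, once over $j$
first and once over $i$ first, and get
\[
\textstyle\sum_ix_i\circ\Ga(x_i\circ f)=\sum_j\Ga(x_j)\circ f\circ x_j=g_1g_pf .
\]
Subtracting $g_{p+1}\sum_ix_i\circ x_i\circ f=sg_{p+1}f$ yields
\begin{equation}\label{eq:key}
\textstyle\sum_ix_i\circ(\Ga-g_{p+1})(x_i\circ f)=\bigl(2ps+(k+1)p(p+k)\bigr)f .
\end{equation}
The operator $\Ga-g_{p+1}$ kills the first term of (\ref{eq:three}) and rescales
the other two:
\[
(\Ga-g_{p+1})(x_i\circ f)=\tfrac12(2p+k+1)\,\eta^{x_i}(f)+2(2p+k)\,\La^{x_i}(f).
\]
So the component of degree $p$ on the left of (\ref{eq:key}) is
\[
\textstyle\frac14(2p+k+1)\sum_i(\eta^{x_i})^2f+2(2p+k)\sum_i\mu_{x_i}\La^{x_i}(f).
\]
The first sum is $2p(p+k)f$ by (\ref{eq:cas}), and the second is $\ze_pf$ by
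(\ref{eq:zeta}). Thus (\ref{eq:key}) becomes
\begin{equation}\label{eq:linear}
2(2p+k)\,\ze_p=p\,\Bigl(2s-(p+k)\bigl(p-\tfrac{k+1}{2}\bigr)\Bigr).
\end{equation}
This is the stated formula, with $\kappa=-2s-\frac12k(k+1)$. To find $s$, take
$p=1$ and $\ze_1=s/N$ in (\ref{eq:linear}). We get $4(N-k-2)s=-N(k^2-1)$, and we
may divide because $N\ge4m+3>k+2$.
\end{proof}

The ratio $N/(N-k-2)$ equals $k/(k-1)$ in case (I) and $(k+3)/(k+1)$ in case
(II). So $\kappa=0$ in (I) and $\kappa=\frac m2-1$ in (II), and in both cases
\begin{equation}\label{eq:factor}
p^2+\tfrac m2p+\kappa=(p+\ep)(p-\ep+\tfrac m2).
\end{equation}
Now $4E'(E'+1)$ acts on $\RR^{p-1}$ by $(2p+k-2)(2p+k)$. Therefore
Proposition~\ref{prop:zeta} gives
\begin{equation}\label{eq:quartic}
-4E'(E'+1)\La^Y(\mu_X^p)
=p\,(p+\tfrac{m-1}{2})(p^2+\tfrac m2p+\kappa)\,\mu_X^{p-1},
\end{equation}
which is $D^Y(\mu_X^p)$ by (\ref{eq:gamma}) and (\ref{eq:factor}). By
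Lemma~\ref{lem:weights}, $-4E'(E'+1)\La^x=D^x$ for all $x$. This proves
Theorem~\ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:diff}}
\label{sec:5}

In the rest of the paper $\g\neq\fsl(2,\C)$ is any simple Lie algebra, and we
\emph{define} $D^x=-4E'(E'+1)\La^x$. We first compute one commutator.

\begin{lem}\label{lem:comm}
Let $x\in\g$, and put $u_i=[x,x_i]$ and $P=\sum_i(\eta^{u_i})^2$. There is a
constant $c$, depending on $x$, such that
\[
[D^x,\mu_x]=\tfrac12E'\bigl((\eta^x)^2-P+2c\bigr).
\]
\end{lem}

\begin{proof}
The grading of $\g$ shows that $(\ad v)^2y=-2\form{v}{y}v$ for all $y\in\g$ when
$v=X$, and hence also when $v$ is any point of $\Omin$. For such $v$,
\[
\textstyle\sum_i\form{u_i}{v}^2=\form{[v,x]}{[v,x]}=2\form{x}{v}^2 .
\]
Thus $\sum_i\mu_{u_i}^2=2\mu_x^2$ in $\RR$; these are Kostant's quadratic
relations. Put $w=x\circ x$. By (\ref{eq:three}) we get
$\sum_iu_i\circ u_i=2w+c$ for some constant $c$. Expanding the double
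commutators in $P$ now gives, for $f\in\RR$,
\begin{equation}\label{eq:first}
\textstyle\sum_iu_i\circ f\circ u_i=w\circ f+f\circ w+cf-\frac12P(f).
\end{equation}

We compute the same sum a second time. Since $\ad x$ is skew, we have
$\sum_iu_i\otimes u_i=-\sum_i[x,[x,x_i]]\otimes x_i$. Also
$-[x,[x,x_i]]=2x\circ x_i\circ x-w\circ x_i-x_i\circ w$. Hence
\begin{equation}\label{eq:second}
\textstyle\sum_iu_i\circ f\circ u_i
=2x\circ\Ga(x\circ f)-w\circ\Ga(f)-\Ga(w\circ f).
\end{equation}

Let $f\in\RR^p$, and put $A=\La^x(\mu_xf)$ and $B=\mu_x\La^x(f)$. By
(\ref{eq:three}) and the relation $f\circ x=x\circ f-\eta^x(f)$, both $w\circ f$
and $f\circ w$ have degree $p$ component $A+B+\frac14(\eta^x)^2f$. The degree $p$
component of the right side of (\ref{eq:second}) is therefore
\[
2(g_{p+1}-g_p)A+2(g_{p-1}-g_p)B=-2(2p+k+1)A+2(2p+k-1)B .
\]
Comparing with (\ref{eq:first}), we find
\[
(2p+k+2)A-(2p+k-2)B=-\tfrac14\bigl((\eta^x)^2-P+2c\bigr)f .
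\]
Multiply by $-(2p+k)$, which is the value of $-2E'$ on $\RR^p$. The left side
turns into $D^x(\mu_xf)-\mu_xD^x(f)$, and the lemma follows.
\end{proof}

The $\mu_y$ generate $\RR$. So an operator on $\RR$ is a differential operator of
order at most $d$ if and only if its commutators with all $\mu_y$ have order at
most $d-1$. Since $E$ and the $\eta^y$ are derivations, Lemma~\ref{lem:comm}
shows that $[D^x,\mu_x]$ has order at most $3$ for every $x$. By polarization,
so does
\[
S^{x,y}=[D^x,\mu_y]+[D^y,\mu_x].
\]
The double commutator $[[D^x,\mu_y],\mu_z]$ is symmetric in $y$ and $z$. Hence,
just as in the formula for the Christoffel symbols,
\[
2\,[[D^x,\mu_y],\mu_z]=[S^{x,y},\mu_z]+[S^{x,z},\mu_y]-[S^{y,z},\mu_x].
\]
The right side has order at most $2$. So $D^x$ is a differential operator of
order at most $4$ on $\RR$, that is, on the closure of $\Omin$, and it restricts
to the open subset $\Omin$.

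For the exact order we use the following test.

\begin{lem}\label{lem:test}
Let $L$ be a differential operator of order at most $d$ on $\Omin$, and suppose
$L(\mu_X^p)=\ell_p\,\mu_X^{p-1}$ for all $p\ge1$. Then $\ell_p$ is a polynomial in
$p$ of degree at most $d$.
\end{lem}

\begin{proof}
The $(d+1)$-fold commutator of $L$ with $\mu_X$ is zero. Applying it to $\mu_X^p$
shows that the $(d+1)$st difference of the sequence $\ell_p$ vanishes.
\end{proof}

Formula (\ref{eq:quartic}) holds for every $\g$, and its coefficient has degree
$4$ in $p$. So $D^Y$ has order exactly $4$. The $x$ for which $D^x$ has order at
most $3$ then form a proper $G$-stable subspace of $\g$, which must be zero. This
proves Theorem~\ref{thm:diff}.\qed

\section{Consequences}
\label{sec:6}

\begin{cor}\label{cor:table}
The operators $D^x=-4E'(E'+1)\La^x$ satisfy \textup{(\ref{eq:gamma})} for the
remaining simple Lie algebras as well, with $\ep$ as follows.
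\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
\g&\fsp(2n,\C),\ n\ge2&G_2&F_4&E_6&E_7&E_8\\ \hline
N&n(2n+1)&14&52&78&133&248\\
k&n&3&8&11&17&29\\
\kappa&-n/4&2/9&3&6&15&45\\
\ep&-1/2&1/3&3/2&2&3&5
\end{array}
\]
\end{cor}

\begin{proof}
Proposition~\ref{prop:zeta} gives $\kappa$ from $N$ and $k$. In each column
$\kappa=\ep(\frac m2-\ep)$, so (\ref{eq:factor}) holds, and (\ref{eq:quartic})
reduces to (\ref{eq:gamma}).
\end{proof}

The failure of locality, proved in \cite[Cor.~8.2]{AB} for cases (I) and (II),
now follows in the exceptional types too.

\begin{cor}\label{cor:nonlocal}
If $\g$ is not symplectic and $x\neq0$, then $\La^x$ is not a differential
operator on $\Omin$.
\end{cor}

\begin{proof}
We have $\ze_p=-p(p+\ep)(p-\ep+\frac m2)\big/4(p+\frac{m+1}{2})$, and
$0\le\ep\le\frac m2$. The denominator does not cancel, so by Lemma~\ref{lem:test}
$\La^Y$ is not a differential operator. The $x$ for which $\La^x$ is one form a
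proper $G$-stable subspace of $\g$, hence the zero subspace.
\end{proof}

\begin{remarks}
(i) The constant term of $Y\circ\cdots\circ Y\circ\mu_X^p$, with $p$ factors $Y$,
is $\ze_1\cdots\ze_p$. These numbers have the generating function
\[
\sum_{p\ge0}\ze_1\cdots\ze_p\,\frac{z^p}{(p!)^2}
={}_2F_1\Bigl(1+\ep,\ 1-\ep+\frac m2;\ \frac{m+3}{2};\ -\frac z4\Bigr).
\]
For classical $\g$ the parameters agree with those of the trace forms in
\cite[(1.2), (1.3), (1.5)]{JM}, with $\lambda=0$ in (1.3).

(ii) Our references to \cite{AB} follow the arXiv version, in which two indices
are shifted. The value $m=n-2$ listed there for case (I) belongs to
$\fsl(n,\C)$; we have followed the definition $\dim\Omin=2m+2$. The denominator of
$\ze_p$ in \cite[Cor.~8.1(i)]{AB} should be $(2p+m-1)(2p+m+1)$, as it is in
\cite[(9.2)]{AB}.
\end{remarks}

\end{document}
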